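\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Mod{{\rm Mod}}
\newcommand\Sym{{\rm Sym}}

\title{Four Involutions Generate the Mapping Class Group\\ of a Punctured Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Mod_{g,b}$ be the mapping class group of an oriented surface of genus
$g\geq 3$ with $b$ punctures. Kassabov proved that this group is generated by
$4$, $5$, $6$ or $9$ involutions, depending on the genus and on the parity of
$b$. We give a short proof that $4$ involutions always suffice, with one
construction for all $g$ and $b$. We first generate the group by $3$
involutions and one Dehn twist. We then replace the twist by an involution and
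observe that the twist normalizes the resulting subgroup, which forces this
subgroup to be the whole group.
\end{abstract}

\section{Introduction}

Fix a closed connected oriented surface $\Sigma$ of genus $g$ and $b$ marked
points on it, called punctures. The mapping class group $\Mod_{g,b}$ consists
of the isotopy classes of orientation-preserving homeomorphisms of $\Sigma$
which permute the punctures. We write $\Mod^0_{g,b}$ for the kernel of the
resulting homomorphism to the symmetric group $\Sym_b$.

McCarthy and Papadopoulos~\cite{MP} showed that involutions generate
$\Mod_{g,0}$ when $g\geq 3$. Luo~\cite{Luo} found a finite set of involutions
generating $\Mod_{g,b}$ for $g\geq 3$ and asked for a bound independent of $g$
and $b$. Brendle and Farb~\cite{BF} obtained such a bound for closed surfaces.
The general case is due to Kassabov~\cite[Theorem~1]{Ka}, who proved that
$\Mod_{g,b}$ is generated by

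a) $4$ involutions for $g>7$, and for $g=7$ with $b$ even;

b) $5$ involutions for $g>5$, and for $g=5$ with $b$ even;

c) $6$ involutions for $g>3$, and for $g=3$ with $b$ even;

d) $9$ involutions for $g=3$ with $b$ odd.

Monden~\cite{Mo} removed the parity conditions from a) and b). For closed
surfaces, Korkmaz~\cite{Ko} showed that $4$ involutions suffice for $g\geq 3$
and $3$ for $g\geq 8$, and Y{\i}ld{\i}z~\cite{Yi} extended the last bound to
$g\geq 6$. Altun\"oz, Pamuk and Y{\i}ld{\i}z~\cite{APY} adapted Korkmaz's
method to punctured surfaces. For $3\leq g\leq 6$ they use $4$ involutions if
$b\geq 4$ is even and $5$ if $b\geq 5$ is odd. They need only $3$ if
$g\geq 14$ and $b\geq 10$ is even.

We prove the following statement, which contains all four parts of Kassabov's
theorem.

\begin{theorem}
\label{main}
For every $g\geq 3$ and every $b\geq 0$, the group $\Mod_{g,b}$ is generated
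by $4$ involutions.
\end{theorem}

The main work in the earlier proofs is to write a Dehn twist as a word in the
chosen involutions. This is done with involutions which exchange pairs of
curves in a lantern~\cite{BF,Ka,Mo}, or by a sequence of computations with
products of twists~\cite{Ko,APY}. For punctured surfaces, different
constructions are used for different genera. We never look for such a word. In
Section~\ref{three} we allow a twist as a generator, so that we only have to
follow the orbit of one curve. In Section~\ref{four} a few lines of group
theory replace this twist by an involution. Besides elementary surface
topology, we use only the standard twist generators and the lantern relation.

\begin{remark}
Several ideas below are borrowed. From~\cite{Ka} we take the plan of using two
involutions whose product shifts the curves and the punctures, and a third one
which mixes the families of curves and supplies a transposition. The three
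permutations of the punctures are also Kassabov's, up to relabelling. Writing a
quotient of two twists as a product of two involutions is a device used
in~\cite{Luo,BF,Ka,Ko}. The last step of Lemma~\ref{trade} is the usual proof,
going back to Harer~\cite{Ha}, that $\Mod_{g,0}$ is perfect. Lanier and
Margalit~\cite{LM} use perfectness in a similar way to study normal closures.
The point of Lemma~\ref{trade} is that our subgroup is already normal.
\end{remark}

\begin{remark}
The bound in Theorem~\ref{main} appears to be new for $3\leq g\leq 6$ and odd
$b\geq 5$. A recent preprint of Guo and Sun~\cite{GS} shows that $3$ involutions
cannot generate $\Mod_{3,0}$. This group is a quotient of $\Mod_{3,b}$, so in
genus $3$ our bound is optimal for every $b$.
\end{remark}

\section{Generating the mapping class group by 3 involutions and one Dehn twist}
\label{three}

In this section $g\geq 3$ and $b\geq 1$. All homeomorphisms preserve
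orientation and are composed from right to left. The Dehn twist about a curve
$c$ is denoted by $T_c$, so that $hT_ch^{-1}=T_{h(c)}$.

Take a chain $c_1,\dots,c_{2g+1}$ of simple closed curves on $\Sigma$:
consecutive curves cross once and all other pairs are disjoint. Let $N_m$ be a
thin regular neighborhood of $c_1\cup\dots\cup c_m$. Let $c_0$ be a boundary
circle of $N_3$, lying in the interior of $N_{2g-1}$. It crosses $c_4$ once and
misses the rest of the chain.

The complement of $N_{2g-1}$ is an annulus $A$ with core $c_{2g+1}$. We give it
coordinates $(\theta,t)\in(\mathbb R/\mathbb Z)\times[0,b+1]$ in which
$c_{2g}\cap A$ is the arc $\theta=\frac12$ and $c_{2g+1}$ is the circle
$t=\frac32$. We place the punctures at the points $x_j=(0,j)$, for
$1\leq j\leq b$. For $0\leq j\leq b$ let $\delta_j$ be the circle
$t=j+\frac12$; thus $\delta_1=c_{2g+1}$ (see Figure~\ref{curves}). For an
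integer $s$, the flip
$$
\phi_s(\theta,t)=(-\theta,\,s-t)
$$
sends $x_j$ to $x_{s-j}$ and $\delta_j$ to $\delta_{s-1-j}$, whenever these are
defined.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9, every node/.style={font=\small}]
\foreach \x/\n in {0/1,0.8/2,1.6/3,2.4/4,4/{2g-1},5/{2g}}
  {\fill (\x,0) circle (2pt); \node[below] at (\x,0) {$c_{\n}$};}
\draw (0,0)--(2.8,0) (3.6,0)--(5,0);
\draw[dotted] (2.8,0)--(3.6,0);
\draw (2.4,0)--(2.4,0.8);
\fill (2.4,0.8) circle (2pt) node[above] {$c_0$};
\foreach \y/\n in {1/0,0.4/1,-0.8/b}
  {\draw (5,0)--(6.3,\y); \fill (6.3,\y) circle (2pt) node[right] {$\delta_{\n}$};}
\node at (6.3,-0.1) {$\vdots$};
\begin{scope}[xshift=8cm]
\fill[black!12] (1.75,-0.5) rectangle (4.25,0.5);
\draw (0,-1)--(0,1) (5,-1)--(5,1);
\draw[thick] (0,1)--(5,1) (0,-1)--(5,-1);
\foreach \j in {0,...,4} {\draw (\j+0.5,-1)--(\j+0.5,1) node[above] {$\delta_{\j}$};}
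\foreach \j in {1,...,4} {\fill (\j,0) circle (1.5pt) node[below] {$x_{\j}$};}
\node[below] at (2.5,-1) {$c_{2g}$};
\end{scope}
\end{tikzpicture}
\caption{Left: the intersection graph of the curves. Right: the annulus $A$ for
$b=4$, cut along $c_{2g}$, with the disk $D_2$ shaded.}
\label{curves}
\end{figure}

For $1\leq k\leq b$, the disk
$D_k=[-\frac14,\frac14]\times[k-\frac14,b+\frac14]$ contains the punctures
$x_k,\dots,x_b$. Let $P_k\subset\Mod^0_{g,b}$ be the subgroup of classes having
a representative which is the identity on $D_k$. In particular
$P_b=\Mod^0_{g,b}$. The complement of $D_k$ has genus $g$, one boundary circle
and $k-1$ punctures, and the standard generating sets for such surfaces give the
following.

\begin{itemize}
\item[(A)] $P_1$ is generated by $T_{c_0},T_{c_1},\dots,T_{c_{2g}}$
(Humphries~\cite{Hu}, Johnson~\cite{Jo}).
\item[(B)] $P_k$ is generated by $P_1$ and
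$T_{\delta_1},\dots,T_{\delta_{k-1}}$
(see~\cite[Proposition~2.10(i)]{LP}, and also~\cite{Ge}).
\end{itemize}

Two of our involutions come from a familiar symmetry of chains.

\begin{lemma}
\label{reverse}
For odd $m$, the surface $N_m$ has two involutions which send $c_i$ to
$c_{m+1-i}$ for all $1\leq i\leq m$. One exchanges the two boundary circles. The
other acts on each of them as a half turn.
\end{lemma}

\begin{proof}
Write $m=2k-1$ and identify $N_m$ with the branched double cover
$$
w^2=(z^2-1)(z^2-4)\cdots(z^2-k^2)
$$
of the disk $|z|\leq k+1$. The curves $c_i$ lie over the segments between
consecutive branch points. The two involutions $(z,w)\mapsto(-z,\pm w)$ reverse
the chain and fix no boundary point. They differ by the deck transformation,
which exchanges the boundary circles.
\end{proof}

We now define three involutions of $\Sigma$ piece by piece. If two adjacent
pieces carry involutions which exchange their common boundary circles in the
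same pairs, then the involutions can be glued, after conjugating one of them by
a homeomorphism supported in a collar of the boundary.

\medskip
\noindent\emph{The involution $\rho_1$.}
On $N_{2g-1}$ use the involution of Lemma~\ref{reverse} which exchanges the
boundary circles. On $A$ use $\phi_{b+1}$.

\medskip
\noindent\emph{The involution $\rho_2$.}
On $N_{2g+1}$ use the involution of Lemma~\ref{reverse} which preserves each
boundary circle. The complement of $N_{2g+1}$ consists of two disks, obtained by
cutting $A$ along $c_{2g}$ and $\delta_1$. One contains $x_1$, and the other
contains $D_2$ if $b\geq 2$. Extend the involution over each disk by a half
turn, chosen so that $\rho_2$ fixes $x_1$ and equals $\phi_{b+2}$ on $D_2$.

\medskip
\noindent\emph{The involution $\rho_3$.}
Neighborhoods $H$ of $c_1\cup c_2$ and $H'$ of $c_4\cup c_0$ are disjoint
one-holed tori. They miss $A$ because $g\geq 3$. Let $\rho_3$ exchange them so
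that
$$
\rho_3c_1=c_4,\qquad \rho_3c_2=c_0 .
$$
On the annulus $A'=\{\frac54\leq t\leq b-\frac14\}$ put $\rho_3=\phi_{b+1}$ (for
$b=1$ take $A'=A$). Since the core of $A'$ is non-separating, the rest of
$\Sigma$ is a connected surface $Y$. It has genus $g-3$ and four boundary
circles, and its punctures are $x_1$ and $x_b$ (none if $b=1$). The
hyperelliptic involution in genus $g-3$, which in genus $0$ is a half turn of
the sphere, has $2g-4\geq 2$ fixed points. Deleting two pairs of exchanged disks
gives an involution of a copy of $Y$. Identify this copy with $Y$ so that the
involution exchanges $\partial H$ with $\partial H'$, exchanges the two circles
of $\partial A'$, and fixes the punctures of $Y$. This defines $\rho_3$ on $Y$.

\medskip
Put $R=\rho_2\rho_1$. Since $\rho_1c_i=c_{2g-i}$ and $\rho_2c_i=c_{2g+2-i}$ on
the respective chains, we have
\begin{equation}
\label{shift}
Rc_i=c_{i+2}\qquad\text{for } 1\leq i\leq 2g-1 .
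\end{equation}

\begin{theorem}[3 involutions and a twist]
\label{twist}
The elements $\rho_1$, $\rho_2$, $\rho_3$ and $T_{\delta_1}$ generate
$\Mod_{g,b}$.
\end{theorem}

\begin{proof}
Let $\Gamma$ be the subgroup which they generate, and call a curve $c$
\emph{good} if $T_c\in\Gamma$. Elements of $\Gamma$ send good curves to good
curves.

The curve $c_{2g+1}=\delta_1$ is good, so by~(\ref{shift}) all $c_i$ with odd
$i$ are good. Hence $c_4=\rho_3c_1$ is good, and by~(\ref{shift}) so are
$c_2,c_4,\dots,c_{2g}$. Finally $c_0=\rho_3c_2$ is good. By (A) we get
$P_1\subset\Gamma$, which proves the theorem for $b=1$.

Let $b\geq 2$. By (B) we have $P_2\subset\Gamma$. The annulus
$\{\frac54\leq t\leq b+\frac34\}$ contains $D_2$ and $\delta_1,\dots,\delta_b$,
and its complement is connected. So the flip $\phi_{b+2}$ of this annulus
extends to a homeomorphism $f$ of $\Sigma$ fixing $x_1$. Then $f\rho_2$ is the
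identity on $D_2$ and fixes $x_1$. Thus $f\rho_2\in P_2$, and $f\in\Gamma$. Now
$$
f\rho_1\delta_j=f\delta_{b-j}=\delta_{j+1}\qquad\text{for } 1\leq j<b,
$$
so $\delta_1,\dots,\delta_b$ are good. By (B), $\Gamma$ contains
$P_b=\Mod^0_{g,b}$.

On the punctures, $R$ acts as the cycle $(1,2,\dots,b)$ and $\rho_1\rho_3$ acts
as the transposition $(1,b)$. These generate $\Sym_b$, so $\Gamma=\Mod_{g,b}$.
\end{proof}

\section{Generating the mapping class group by 4 involutions}
\label{four}

It remains to replace the twist in Theorem~\ref{twist} by a single involution.

\subsection{Trading a twist for an involution}

For $g\geq 3$ there are seven non-separating curves on $\Sigma$ whose twists
satisfy the lantern relation
\begin{equation}
\label{lantern}
T_{a_1}T_{a_2}T_{a_3}T_{a_4}=T_{y_1}T_{y_2}T_{y_3}
\end{equation}
in $\Mod_{g,b}$; see~\cite[Section~5.1]{FM}. We will use only that the two sides
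have lengths $4$ and $3$.

\begin{lemma}
\label{trade}
Let $g\geq 3$. Let $a$ be a non-separating curve, let $\rho$ be an involution
such that $\rho a$ is disjoint from $a$, and let $X$ be a set of mapping classes
which preserve $a$. If $X$, $\rho$ and $T_a$ generate $\Mod_{g,b}$, then so do
$X$, $\rho$ and $T_a\rho T_a^{-1}$.
\end{lemma}

\begin{proof}
Put $u=T_a\rho T_a^{-1}\rho=T_aT_{\rho a}^{-1}$. We must show that
$G=\langle X,\rho,u\rangle$ is the whole group. The twist $T_a$ commutes with
$u$ and with every element of $X$, and
$$
T_a\rho T_a^{-1}=u\rho,\qquad T_a^{-1}\rho T_a=u^{-1}\rho .
$$
So $T_a$ normalizes $G$. Since $G$ and $T_a$ generate $\Mod_{g,b}$, the subgroup
$G$ is normal and the quotient is cyclic, generated by the image $\tau$ of
$T_a$. Every twist about a non-separating curve is conjugate to $T_a$, so it
also maps to $\tau$. Now~(\ref{lantern}) gives $\tau^4=\tau^3$, and the quotient
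is trivial.
\end{proof}

\subsection{The four involutions}

\begin{theorem}[4 involutions]
\label{4inv}
Let $g\geq 3$ and $b\geq 1$, and put $\rho=R^{g-1}\rho_2$. Then
$$
\rho_1,\quad\rho_2,\quad\rho_3,\quad T_{\delta_1}\rho\,T_{\delta_1}^{-1}
$$
are involutions which generate $\Mod_{g,b}$.
\end{theorem}

\begin{proof}
Put $a=\delta_1=c_{2g+1}$ and $\sigma=R^g\rho_2$. Since $\rho_2$ conjugates $R$
to $R^{-1}$, we have $\rho^2=1$ and $\sigma\rho=R$. Hence
$\langle\sigma,\rho\rangle=\langle R,\rho_2\rangle=\langle\rho_1,\rho_2\rangle$,
and for $X=\{\sigma,\rho_1\rho_3\}$ we get
$$
\langle X,\rho\rangle=\langle\rho_1,\rho_2,\rho_3\rangle .
$$
From $\rho_2a=c_1$ and~(\ref{shift}) we see that $\sigma a=a$ and that
$\rho a=c_{2g-1}$ is disjoint from $a$. The element $\rho_1\rho_3$ also
preserves $a$, because it is the identity on $A'$. By Theorem~\ref{twist}, the
elements of $X$ together with $\rho$ and $T_a$ generate $\Mod_{g,b}$, so
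Lemma~\ref{trade} applies.

Each of $\rho_1$, $\rho_2$, $\rho_3$ and $\rho$ sends some $c_i$ to another curve
of the chain, so it acts non-trivially on the homology of the closed surface
$\Sigma$. Thus the four generators have order exactly $2$.
\end{proof}

Forgetting the puncture maps $\Mod_{g,1}$ onto $\Mod_{g,0}$, and the four
generators still have order $2$ in the quotient because of their action on
homology. This gives the case $b=0$ and completes the proof of
Theorem~\ref{main}.

\end{document}
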